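\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^{N-1}}
\newcommand{\Di}{{\mathcal D}^{1,2}(\R^N)}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\Cy}{{\mathcal C}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Ground states with several anisotropic poles]{A short proof of the
existence of ground states for critical Schr\"odinger equations with several
anisotropic inverse-square poles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent Felli's existence theorem for ground states of critical
Schr\"odinger equations with several anisotropic inverse-square poles is given
a short, self-contained proof. One weighted energy identity replaces the
pointwise asymptotics of the one-pole extremal, and one fixed partition of
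unity replaces the analysis of Palais--Smale sequences. The argument covers
both $\R^N$ and bounded domains.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $N\geq3$ and $p=\frac{2N}{N-2}$. Given distinct points
$a_1,\dots,a_k\in\R^N$ and functions $h_1,\dots,h_k\in C^1(\Sp)$, we consider
the problem
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta u-\sum_{i=1}^kV_i\,u=u^{p-1},\\[3pt]
u>0\quad\text{in }\R^N\setminus\{a_1,\dots,a_k\},
\end{cases}
\qquad V_i(x):=\frac{h_i\big(\frac{x-a_i}{|x-a_i|}\big)}{|x-a_i|^2}.
\end{equation}
When $h_i$ is linear, $V_i$ is the potential of an electric dipole placed at
$a_i$. The case of one pole was studied by Terracini \cite{T}, and that of
several poles with constant $h_i$ by Felli and Terracini \cite{FT}. The general
problem was treated by Felli \cite{F}, building on the linear theory of
\cite{FMT2,FMT3}. Our aim is a simpler proof of her main theorem.

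Ground states of \eqref{eq:main} are multiples of minimizers for
\begin{equation}\label{eq:min}
S(h_1,\dots,h_k):=\inf_{u\in\Di\setminus\{0\}}\frac{\Q(u)}{\|u\|_p^2},
\qquad
\Q(u):=\int_{\R^N}\Big(|\nabla u|^2-\sum_{i=1}^kV_i\,u^2\Big)dx,
\end{equation}
where $\Di$ is the completion of $C_c^\infty(\R^N)$ under $\|\nabla u\|_2$. The
form $\Q$ is called \emph{positive definite} if
$\Q(u)\geq\kappa\|\nabla u\|_2^2$ for some $\kappa>0$. For $h\in C^1(\Sp)$ the
corresponding one-pole quantities are
\[
S(h):=\inf_{u\in\Di\setminus\{0\}}\frac{\Q_h(u)}{\|u\|_p^2},
\qquad
\Q_h(u):=\int_{\R^N}\Big(|\nabla u|^2-\frac{h(x/|x|)}{|x|^2}\,u^2\Big)dx.
\]
The last pole plays a special role. Let $\mu_1<\mu_2$ be the first two
eigenvalues of $-\Delta_{\Sp}-h_k$, let $\psi>0$ be the $L^2$-normalized first
eigenfunction, and put
\[
m:=\frac{N-2}2,\qquad \gamma:=\sqrt{m^2+\mu_1},\qquad
W:=\sum_{i=1}^{k-1}V_i,\qquad h_0:=\sum_{i=1}^kh_i.
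\]
If $\Q$ is positive definite, then $\gamma$ is real and positive
(Lemma \ref{l:pos}).

\begin{Theorem}[{\cite[Theorem 1.4]{F}}]\label{t:main}
Suppose that $\Q$ is positive definite and that
\begin{align}
\label{eq:H1}
&S(h_k)\leq S(h_i)\quad\text{for }i=0,1,\dots,k,\\[3pt]
\label{eq:H2}
&\max_{\Sp}h_k>0\quad\text{if }N\geq4,\qquad
\int_{\Sp}h_k\geq0\quad\text{if }N=3,\\[3pt]
\label{eq:H3}
&\begin{cases}
W(a_k)>0&\text{if }\gamma\geq1,\\[3pt]
\displaystyle\int_{\R^N}W(a_k+x)\,\frac{\psi^2(x/|x|)}{|x|^{N-2+2\gamma}}\,dx>0
&\text{if }\gamma<1.
\end{cases}
\end{align}
Then \eqref{eq:min} has a minimizer, and \eqref{eq:main} has a solution in
$\Di$.
\end{Theorem}

These are exactly the hypotheses of \cite{F}. There \eqref{eq:H3} is written in
terms of $\sigma_{h_k}=\gamma-m$, and the $i$-th summand of the integral is
translated by $a_i-a_k$.

The proof in \cite{F} rests on two earlier results: the existence of an
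extremal for $S(h_k)$ \cite{T}, and its exact pointwise behavior at zero and at
infinity. The latter is obtained in \cite{FMT2} from a Brezis--Kato iteration,
comparison principles and separation of variables; see \cite{FFT} for an
approach through Almgren's monotonicity formula. Three interaction expansions,
for $\gamma>1$, $\gamma=1$ and $\gamma<1$, then give
$S(h_1,\dots,h_k)<S(h_k)$. Compactness comes from Ekeland's principle and from
Lions' concentration measures \cite{L2}, examined at regular points, at the
poles and at infinity. We know of no other proof. The recent fractional
counterpart \cite{MMO} of \cite{FT} follows the same scheme.

We keep the test functions of \cite{FT,F}, namely the one-pole extremal $\phi$
concentrated at $a_k$, but we use no pointwise estimate on $\phi$. The point is
that the single bound
\[
\int_{\R^N}|x|^{2\gamma}\phi^p\,dx<\infty
\]
is enough. This bound is easy, because it says that $|x|^s\phi\in L^p$ for
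$s=2\gamma/p$, which lies strictly below the sharp rate $\gamma$. The identity
that proves it, used again with $s=\gamma$, shows that only the component of
$\phi$ along $\psi$ contributes to the interaction. One limit then handles all
values of $\gamma$. For compactness we only have to exclude that a minimizing
sequence tends weakly to zero, and a fixed partition of unity does this. The
same device yields the existence of $\phi$, so no result of
\cite{F,FMT2,FMT3,FT,T} is assumed. We use only the inequalities of Hardy and
Sobolev (with the extremals of the latter), Rellich's theorem, the Brezis--Lieb
lemma and the strong maximum principle.

The individual tools are classical. The weighted identity is that of Agmon's
method \cite{A}. Cylindrical variables are used as in \cite{CW,FF}, and an
integral formula for the coefficient of $\psi$ already appears in \cite{FMT2}.
Lemma \ref{l:lieb} is Lieb's argument, see \cite[Lemma 1.2]{BN} and \cite{BL}.
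The localization formula is the IMS formula \cite{Si}, applied to multipolar
Hardy inequalities in \cite{BDE}. The summation over annuli in Proposition
\ref{p:one} is modeled on Lions' vanishing lemma \cite{L1}.

A few more lines give the version for bounded domains, without the gradient
estimates needed in \cite{F}.

\begin{Theorem}[{\cite[Theorem 1.6]{F}}]\label{t:bdd}
Let $\Omega$ be a bounded smooth domain containing $a_1,\dots,a_k$, and let $\Q$
be positive definite on $H^1_0(\Omega)$. Suppose that \eqref{eq:H2} holds, that
$S(h_k)\leq S(h_i)$ for $i=1,\dots,k$, that $\gamma\geq1$, and that $W(a_k)>0$.
Then $\Q(u)/\|u\|_p^2$ has a minimizer in $H^1_0(\Omega)\setminus\{0\}$, and
problem \eqref{eq:main}, posed in $\Omega$, has a solution in $H^1_0(\Omega)$.
\end{Theorem}

Section \ref{s:one} collects the standard tools and constructs $\phi$. Section
\ref{s:int} proves the strict inequality between the levels. Theorems
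\ref{t:main} and \ref{t:bdd} are proved in Sections \ref{s:comp} and
\ref{s:bdd}.

\medskip\noindent{\bf Notation.}
\begin{itemize}
\item[-] We translate so that $a_k=0$, and from now on $h:=h_k$.
\item[-] $S=S(0)$ is the Sobolev constant. It is attained by
$(\varepsilon+|x-\xi|^2)^{-m}$ for all $\varepsilon>0$ and $\xi\in\R^N$
\cite{Ta}.
\item[-] $\Cy=\R\times\Sp$, with points $(t,\theta)$ and measure $dt\,d\theta$.
\item[-] For $\tau\in\R$ we set $u_\tau(x)=e^{m\tau}u(e^\tau x)$ on $\R^N$, and
$z_\tau(t,\theta)=z(t+\tau,\theta)$ on $\Cy$.
\item[-] Minimizing sequences are normalized by $\|u_n\|_p=1$.
\end{itemize}

\section{Positivity of the quadratic form and the one-pole problem}\label{s:one}

The Emden--Fowler transform $\hat u(t,\theta)=e^{mt}u(e^t\theta)$ satisfies
$\|\nabla u\|_2^2=\int_\Cy(|\nabla\hat u|^2+m^2\hat u^2)$ and maps $\Di$
isomorphically onto $H^1(\Cy)$. It preserves the $L^p$ norm and sends $u_\tau$
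to $\hat u_\tau$. Moreover $\Q_h(u)=E(\hat u)$, where
\[
E(z):=\int_\Cy\big(|\partial_tz|^2+|\nabla_\theta z|^2+(m^2-h)z^2\big)
\geq(m^2+\mu_1)\|z\|_2^2 .
\]

\begin{Lemma}\label{l:pos}
If $\Q$ is positive definite on functions supported near $0$, then $\Q_h$ is
positive definite, $S(h)>0$ and $m^2+\mu_1>0$.
\end{Lemma}

\begin{proof}
Let $u\in C_c^\infty(\R^N)$. Since $W$ is bounded near $0$, as $\tau\to+\infty$
we have
\[
\kappa\|\nabla u\|_2^2\leq\Q(u_\tau)=\Q_h(u)+O(e^{-2\tau}).
\]
Thus $\Q_h$ is positive definite and $S(h)\geq\kappa S$. For
$\hat u=f(t)\psi(\theta)$ we get
$\int(f'^2+(m^2+\mu_1)f^2)\geq\kappa m^2\int f^2$, and $\int f'^2/\int f^2$ can
be made arbitrarily small.
\end{proof}

\begin{Lemma}\label{l:lieb}
Let $q$ be a bounded, positive definite quadratic form on a closed subspace of
$\Di$. If a minimizing sequence for $q(u)/\|u\|_p^2$ has a weak limit $u\neq0$,
then $u$ is a minimizer.
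\end{Lemma}

\begin{proof}
Let $\Sigma>0$ be the infimum and $\alpha=\|u\|_p^p\in(0,1]$. Along a
subsequence $u_n\to u$ a.e., so the Brezis--Lieb lemma \cite{BL} gives
$\|u_n-u\|_p^p\to1-\alpha$. Hence
\[
\Sigma=q(u)+\lim_n q(u_n-u)\geq\Sigma\big(\alpha^{2/p}+(1-\alpha)^{2/p}\big).
\]
As $2/p<1$, this forces $\alpha=1$ and $q(u)=\Sigma$.
\end{proof}

Two elementary facts will serve to exclude a zero weak limit. First, if finitely
many smooth functions $\chi_i$, constant near infinity, satisfy
$\sum_i\chi_i^2=1$, then
\begin{equation}\label{eq:ims}
\sum_i|\nabla(\chi_iu)|^2=|\nabla u|^2+u^2\sum_i|\nabla\chi_i|^2,
\qquad
\sum_i\|\chi_iu\|_p^2\geq\|u\|_p^2 .
\end{equation}
The identity follows from $\sum_i\chi_i\nabla\chi_i=0$, and the inequality is
the triangle inequality in $L^{p/2}$. Second,
\begin{equation}\label{eq:weak}
\int_{\R^N}Ku_n^2\to0\qquad\text{if $K\in L^{N/2}(\R^N)$ and
$u_n\rightharpoonup0$ in $\Di$}.
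\end{equation}
For $K\in C_c(\R^N)$ this is Rellich's theorem. The general case follows by
density and H\"older's inequality.

The next statement is due to Terracini \cite{T}. It is quoted in \cite{F}, and
we prove it for completeness.

\begin{Proposition}\label{p:one}
If $\Q_h$ is positive definite and \eqref{eq:H2} holds, then $S(h)$ is attained.
\end{Proposition}

\begin{proof}
Some Sobolev extremal $U=(\varepsilon+|x-\xi|^2)^{-m}$ satisfies
$\int V_kU^2\geq0$. If $N=3$, take $\xi=0$. If $N\geq4$, take $\xi\in\Sp$ with
$h(\xi)>0$ and $\varepsilon$ small: as $\varepsilon\downarrow0$, $U^2$ increases
to $|x-\xi|^{4-2N}$, whose integral against $V_k^+$ is infinite and against
$V_k^-$ is finite. Hence $\Q_h(U)\leq S\|U\|_p^2$, so either $U$ attains $S(h)$
or $S(h)<S$.

Suppose that $S(h)<S$, and let $A_j=\{e^j<|x|<e^{j+1}\}$ for $j\in\mathbb Z$.
Adding the Sobolev inequalities for $\hat u$ on the slabs $(j,j+1)\times\Sp$
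gives $\sum_j\|u\|_{L^p(A_j)}^2\leq C\|\nabla u\|_2^2$, whence
\[
\|u\|_p^p\leq C\|\nabla u\|_2^2\,\sup_j\|u\|_{L^p(A_j)}^{p-2}.
\]
By dilation invariance there is thus a minimizing sequence
$u_n\rightharpoonup u$ with $\|u_n\|_{L^p(A_0)}\geq\delta>0$. Let
$\chi_1=\sin\eta$ and $\chi_0=\cos\eta$, where
$\eta\in C_c^\infty(\R^N\setminus\{0\})$ equals $\pi/2$ on $A_0$. If $u=0$, then
\eqref{eq:ims} and \eqref{eq:weak} give
\[
\Q_h(u_n)=\|\nabla(\chi_1u_n)\|_2^2+\Q_h(\chi_0u_n)+o(1)
\geq S(h)+\big(S-S(h)\big)\delta^2+o(1),
\]
which is impossible. So $u\neq0$ and Lemma \ref{l:lieb} applies.
\end{proof}

\section{The interaction estimate and the strict inequality between
levels}\label{s:int}

Under the hypotheses of either theorem, Lemma \ref{l:pos} and Proposition
\ref{p:one} provide an extremal $\phi$ for $S(h)$. Replacing it by a multiple of
$|\phi|$, we may assume that $\phi\geq0$ and $\|\phi\|_p^{p-2}=S(h)$. In terms of
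the bilinear form of $E$, the Euler--Lagrange equation for $w:=\hat\phi$ is
\begin{equation}\label{eq:EL}
E(w,z)=\int_\Cy w^{p-1}z\qquad\text{for all }z\in H^1(\Cy).
\end{equation}
If $g=g(t)$ is bounded and Lipschitz, the choice $z=g^2w$ gives
\begin{equation}\label{eq:agmon}
E(gw)=\int_\Cy g'^2w^2+\int_\Cy g^2w^p .
\end{equation}

Call a function $P$ on $\Cy$ \emph{admissible} if $P\in L^1(\Cy)$ and
$\int_\Cy|P|z^2\leq C\|z\|_{H^1}^2$ for some $C$ and all $z\in H^1(\Cy)$.

\begin{Lemma}\label{l:tail}
Let $v:=e^{\gamma t}w$. There is $c\in(0,\infty)$ such that, for every
admissible $P$,
\[
\lim_{\tau\to+\infty}\int_\Cy P\,v_\tau^2=c^2\int_\Cy P\,\psi^2 .
\]
\end{Lemma}

\begin{proof}
For $s,T>0$ let $g=e^{s\min\{t,T\}}$. Since $|g'|\leq sg$, \eqref{eq:agmon}
yields
\begin{equation}\label{eq:key}
E(gw)-s^2\|gw\|_2^2\leq\int_\Cy g^2w^p .
\end{equation}

\emph{Step 1: $s=2\gamma/p$.} Since $E(z)\geq\gamma^2\|z\|_2^2$, the left side
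of \eqref{eq:key} is at least $(1-4/p^2)E(gw)$. Splitting the right side at
$t=R$ and using H\"older's inequality, we find
\[
(1-4/p^2)\,S(h)\,\|gw\|_p^2\leq
e^{2sR}\|w\|_p^p+\|w\|_{L^p(\{t>R\})}^{p-2}\,\|gw\|_p^2 .
\]
Fix $R$, independent of $T$, so large that the last term can be absorbed.
Letting $T\to\infty$ gives
\begin{equation}\label{eq:M}
M:=\int_\Cy e^{2\gamma t}w^p<\infty .
\end{equation}

\emph{Step 2: $s=\gamma$.} Write $w=y(t)\psi+w^\perp$ with
$y(t)=\int_{\Sp}w(t,\theta)\psi(\theta)\,d\theta$. The functions $gy\psi$ and
$gw^\perp$ are orthogonal for the nonnegative form $E-\gamma^2\|\cdot\|_2^2$,
and $E(gw^\perp)\geq(m^2+\mu_2)\|gw^\perp\|_2^2$. So \eqref{eq:key} gives
\[
\frac{\mu_2-\mu_1}{m^2+\mu_2}\,E(gw^\perp)
\leq E(gw^\perp)-\gamma^2\|gw^\perp\|_2^2\leq M .
\]
Thus $gw^\perp$ stays bounded in $H^1(\Cy)$ as $T\to\infty$, and therefore
$\zeta:=e^{\gamma t}w^\perp\in H^1(\Cy)$.

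\emph{Step 3: the component along $\psi$.} For $f=e^{-\gamma|t-\tau|}$ we have
$E(w,f\psi)=\int_\R(y'f'+\gamma^2yf)\,dt=2\gamma y(\tau)$. By \eqref{eq:EL} and
monotone convergence,
\[
0\leq b(\tau):=e^{\gamma\tau}y(\tau)
=\frac1{2\gamma}\int_\Cy e^{\gamma\min\{t,\,2\tau-t\}}w^{p-1}\psi
\ \nearrow\ c:=\frac1{2\gamma}\int_\Cy e^{\gamma t}w^{p-1}\psi>0
\]
as $\tau\to+\infty$. The number $c$ is finite by \eqref{eq:M}. Indeed, by
Young's inequality $e^{\gamma t}w^{p-1}$ is bounded both by
$e^{2\gamma t}w^p+e^{-(p-2)\gamma t}$, which is integrable on $\{t>0\}$, and by
$w^p+e^{p\gamma t}$, which is integrable on $\{t<0\}$.

\emph{Step 4: conclusion.} We have $v_\tau=b(t+\tau)\psi+\zeta_\tau$. In
$L^2(\Cy,|P|\,dt\,d\theta)$ the first term tends to $c\psi$ by dominated
convergence, and the second tends to $0$. The latter is again dominated
convergence if $\zeta\in C_c^\infty(\Cy)$. It extends to $\zeta\in H^1(\Cy)$ by
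density, because $\int|P|z_\tau^2\leq C\|z\|_{H^1}^2$ uniformly in $\tau$.
\end{proof}

\begin{Proposition}\label{p:strict}
Under the hypotheses of Theorem \ref{t:main}, $S(h_1,\dots,h_k)<S(h)$.
\end{Proposition}

\begin{proof}
Put $P(t,\theta):=e^{(2-2\gamma)t}\,W(e^t\theta)$. The change of variables
$x=e^t\theta$ gives
\[
\Q(\phi_\tau)-S(h)\|\phi_\tau\|_p^2=-\int_{\R^N}W\phi_\tau^2
=-e^{-2\gamma\tau}\int_\Cy P\,v_\tau^2 ,
\]
so it suffices to show that $\int_\Cy Pv_\tau^2>0$ for large $\tau$.

For every $L$ the truncation $P_L:=P\,\mathbf 1_{\{t>-L\}}$ is admissible.
Indeed,
\[
\int_\Cy|P_L|=\int_{|x|>e^{-L}}\frac{|W|\,dx}{|x|^{N-2+2\gamma}}<\infty,
\qquad
\int_\Cy|P_L|\,\hat u^2\leq e^{2\gamma L}\int_{\R^N}|W|u^2
\leq C_L\|\nabla u\|_2^2 .
\]
The first bound holds because $W$ is locally integrable and $O(|x|^{-2})$ at
infinity, and the second is Hardy's inequality. As $t\to-\infty$, we have
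$P=e^{(2-2\gamma)t}(W(0)+o(1))$ uniformly in $\theta$.

If $\gamma<1$, then $P$ is bounded and integrable near $t=-\infty$, so $P$ itself
is admissible. Condition \eqref{eq:H3} says precisely that $\int_\Cy P\psi^2>0$,
and Lemma \ref{l:tail} concludes the proof.

If $\gamma\geq1$, then $P\geq W(0)/2>0$ near $t=-\infty$. So we can fix $L$ with
$P\geq P_L$ and $\int_\Cy P_L\psi^2>0$, and apply Lemma \ref{l:tail} to $P_L$.
\end{proof}

\section{Compactness and proof of Theorem \ref{t:main}}\label{s:comp}

It remains to see that a sequence tending weakly to zero cannot stay below the
level $S(h)$.

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose $\eta_1,\dots,\eta_k\in C_c^\infty(\R^N)$ with disjoint supports and
$\eta_i=\pi/2$ near $a_i$. Set $\chi_i=\sin\eta_i$ and
$\chi_0=\cos(\eta_1+\dots+\eta_k)$, so that $\sum_{i=0}^k\chi_i^2=1$. Let
$V_0(x)=h_0(x/|x|)\,|x|^{-2}$ and
\[
K:=\sum_{i=0}^k|\nabla\chi_i|^2+\sum_{i=1}^kV_i-\sum_{i=0}^k\chi_i^2V_i .
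\]
The singularities cancel, so $K$ is bounded. For large $|x|$ we have
$K=\sum_{i=1}^kV_i-V_0=O(|x|^{-3})$ by the mean value theorem. Hence
$K\in L^{N/2}(\R^N)$. By \eqref{eq:ims}, \eqref{eq:H1} and $S(h)>0$, every
$u\in\Di$ satisfies
\begin{equation}\label{eq:loc}
\begin{split}
\Q(u)+\int_{\R^N}Ku^2
&=\sum_{i=0}^k\int_{\R^N}\big(|\nabla(\chi_iu)|^2-V_i\,(\chi_iu)^2\big)\\
&\geq\sum_{i=0}^kS(h_i)\|\chi_iu\|_p^2\geq S(h)\|u\|_p^2 .
\end{split}
\end{equation}

Since $\Q$ is positive definite, \eqref{eq:min} has a weakly convergent
minimizing sequence $u_n\rightharpoonup u$. If $u=0$, then \eqref{eq:loc} and
\eqref{eq:weak} give $S(h_1,\dots,h_k)\geq S(h)$, contradicting Proposition
\ref{p:strict}. So $u\neq0$, and $u$ is a minimizer by Lemma \ref{l:lieb}.

Then $|u|$ is also a minimizer, and a positive multiple of it solves the
equation in \eqref{eq:main} weakly. The potential is locally bounded in the
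connected set $\R^N\setminus\{a_1,\dots,a_k\}$, so this solution is positive
there by the strong maximum principle.
\end{proof}

\begin{remark}
For dipoles, $h_i(\theta)=d_i\cdot\theta$ with $d_i\in\R^N\setminus\{0\}$, the
polarization argument of \cite{F} can be omitted too. By rotation invariance,
$S(d\cdot\theta)$ depends only on $|d|$. It is nonincreasing in $|d|$, because
for $0\leq\alpha\leq1$ the form $\Q_{\alpha d\cdot\theta}$ is a convex
combination of $\Q_{d\cdot\theta}$ and $\Q_{-d\cdot\theta}$. Thus \eqref{eq:H1}
holds when $|d_k|=\max_i|d_i|\geq|\sum_id_i|$, while \eqref{eq:H2} is automatic.
This gives \cite[Corollary 1.5]{F}.
\end{remark}

\section{The case of bounded domains}\label{s:bdd}

Here the test function has to be cut off, and \eqref{eq:agmon} measures the cost
of doing so.

\begin{proof}[Proof of Theorem \ref{t:bdd}]
Fix $t_0$ with $\{|x|\leq e^{t_0}\}\subset\Omega$, and let
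$g(t)=\min\{1,(t_0-t)^+\}$. Define $u\in H^1_0(\Omega)$ by $\hat u=gw_\tau$.
Identity \eqref{eq:agmon} also holds for $w_\tau$, and
$\int g^2w_\tau^p\leq S(h)\|gw_\tau\|_p^2$ by H\"older's inequality. With $P$ as
in the proof of Proposition \ref{p:strict}, it follows that
\[
\Q(u)-S(h)\|u\|_p^2\leq-e^{-2\gamma\tau}\int_\Cy\widetilde P\,v_\tau^2,
\qquad
\widetilde P:=g^2P-e^{-2\gamma t}g'^2 .
\]
The truncations of $\widetilde P$ are admissible, and
$\widetilde P=P\geq W(0)/2$ near $t=-\infty$. As in the case $\gamma\geq1$ of
that proof, the right side is negative for large $\tau$. So the infimum over
$H^1_0(\Omega)$ is less than $S(h)$.

Now repeat the proof of Theorem \ref{t:main} in $H^1_0(\Omega)$, with $h_0$
replaced by $h$. Inequality \eqref{eq:loc} still holds, and
$K\mathbf 1_\Omega\in L^{N/2}(\R^N)$ because $K$ and $\Omega$ are bounded. The
rest of the argument is unchanged.
\end{proof}

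\end{document}
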